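\documentclass[11pt, a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{metatheorem}[theorem]{Metatheorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\begin{document}

\def\P{\mathrm{P}}
\def\TC{\mathrm{TC}}
\def\Num{\mathrm{Num}}
\def\Con{\mathrm{Con}}
\def\Sel{\mathrm{Sel}}
\def\Last{\mathrm{Last}}
\def\Lex{\mathrm{Lex}}
\def\VN{\mathcal{VN}}
\def\Z{\mathcal{Z}}
\def\cH{\mathsf{H}}
\def\cJ{\mathsf{J}}
\def\cC{\mathsf{C}}
\def\cI{\mathsf{I}}
\def\cO{\mathsf{O}}
\def\pf{\noindent\emph{Proof}: }
\def\qed{\hfill$\Box$\medskip}

\title{Categoricity without Full Induction \\ in the Theory of Finite Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A first-order theory is \emph{solid} if, whenever one of its models is a retract of another, the two are definably isomorphic. This is the form in which Dedekind's categoricity theorem holds for Peano arithmetic, and its usual proof rests on full induction. We show that solidity does not require the strength of full induction. Euclidean Arithmetic has a true, recursively enumerable, solid extension that proves no new $\Pi_2$ sentence and is interpretable in $I\Sigma_2$. For each $n\geq 1$ there is a solid theory between $I\Sigma_n$ and $PA$ that is $\Pi_{n+3}$-conservative over $I\Sigma_n$ and is interpretable in $I\Sigma_{n+1}$. Thus $PA$ proves the consistency of solid subtheories of itself, and these have models in which no model of $PA$ can be interpreted. This answers a question of Gruza, Ko{\l}odziejczyk and {\L}e{\l}yk.
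\end{abstract}

Dedekind proved that his axioms determine the natural numbers up to isomorphism \cite{rd}. Mayberry and Pettigrew \cite{mp} pursued his project in Euclidean Arithmetic, a theory of finite sets in which only bounded formulas may be used in comprehension and induction \cite{jm}. They found that his theorem fails there, since two natural number systems need not even be comparable in length. It is natural to ask how much must be added to such a theory before it determines its own subject matter.

For first-order theories this question has a precise form. Suppose that a model $M$ of a theory interprets a second model $N$, and that $N$ interprets a copy of $M$ which $M$ can recognise as a copy of itself. The theory is called \emph{solid} if it always follows that $M$ and $N$ are definably isomorphic. Visser \cite{av} showed that $PA$ has this property. Enayat \cite{ae} named it, proved it for $ZF$ and for second-order arithmetic $Z_2$, and asked whether any of these theories has a proper solid subtheory. The proofs follow Dedekind's. One defines an isomorphism by recursion, and uses induction for arbitrary formulas to see that it is total and onto. In the other direction, Enayat and {\L}e{\l}yk \cite{el} showed that no true arithmetical theory with axioms of bounded quantifier complexity is solid.\footnote{Ko{\l}odziejczyk and Yokoyama \cite{ky} study the related question of the strength needed to prove a \emph{second-order} characterisation of the natural numbers categorical.}

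The work closest to ours is that of Gruza, Ko{\l}odziejczyk and {\L}e{\l}yk \cite{gkl}. They found solid theories strictly between $I\Sigma_n$ and $PA$, and even solid subtheories of $PA$ that do not interpret $PA$. Their basic examples say that either $PA$ holds or the universe is a certain pointwise definable model, and the second alternative is \emph{stronger} in interpretability than the first. They leave open whether $PA$ is minimal among solid theories in some finer sense, and they ask whether any solid sequential theory at all is interpretable in some $I\Sigma_n$ \cite[Question 3]{gkl}.

We show that there are such theories among the subtheories of $PA$, and among the true extensions of Euclidean Arithmetic. Our theories do not interpret $PA$ even locally, or model by model. Moreover they are conservative enough that the results of \cite{mp} on the lengths of natural number systems remain in force. So a theory may determine its universe of finite sets, in the sense of solidity, while its natural number systems remain incommensurable.

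In Section \ref{defs} we give the definitions and state our principal result. Section \ref{hulls} isolates the property of Euclidean Arithmetic, and of $I\Sigma_n$, on which the proof depends. In Section \ref{over} we describe how to build a model over a given model of $I\Sigma_1$, so that the given model becomes a definable cut that enumerates the new one. Section \ref{hide} contains the main construction, in which such an enumeration exists but cannot be detected by formulas of a prescribed complexity. In Section \ref{axioms} we stack these constructions to obtain our axioms. In Section \ref{solidity} we prove that the axioms are solid, and in Section \ref{strength} that they are weak.

Several ingredients come from earlier work. Pointwise definable models were brought to bear on solidity in \cite{el}. They are used in \cite{gkl} together with flexible formulas, the cardinality scheme, and the device of taking a disjunction with $PA$. We use all of these. What we add is the construction of Section \ref{hide}, and the use of an unending sequence of shorter and shorter cuts, none of which has to satisfy full induction.

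\section{Interpretations, cuts and solidity}\label{defs}

We write $EA_1$ for the first-order theory of Euclidean Arithmetic, and $EA_0$ for its free variable fragment \cite[Sections 1--3]{mp}. All the terms of $EA_1$ are definable from $\in$, so we may treat it as a theory in that symbol alone. A $\Pi_1$ or $\Pi_2$ formula of $EA_1$ has a prefix $\forall$ or $\forall\exists$ followed by an $EA_0$ formula. We write $ZF_{\mathrm{fin}}$ for $ZF$ with Infinity negated and Transitive Closure added. Our reference for fragments of arithmetic is \cite{hp}.

Unless we say otherwise, `definable' means definable with parameters. Interpretations between structures may use parameters, tuples, and a defined equivalence relation in place of identity.

\begin{definition}
A \emph{retraction} consists of a structure $M$, a structure $N$ interpreted in $M$, a structure $M^*$ interpreted in $N$, and an $M$-definable isomorphism $\iota:M\to M^*$. A theory $T$ is \emph{solid} if, for every retraction in which $M$ and $N$ are models of $T$, there is an $M$-definable isomorphism from $M$ onto $N$.
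\end{definition}

This is the definition of \cite{ae} and \cite{gkl}. It implies that two extensions of $T$ in its own language are bi-interpretable only if they have the same theorems. We shall use the fact that $PA$, $ZF_{\mathrm{fin}}$, $Z_2$ and $ZF$ are solid \cite{av,ae}.

\begin{definition}
Let $V$ be an arithmetical theory and $T$ a recursively enumerable theory. We say that \emph{$V$ bounds $T$} if
\begin{enumerate}
\item[\emph{(i)}] $V$ proves the consistency of $T$, for a suitable enumeration of its axioms;
\item[\emph{(ii)}] $V$ interprets $T$; and
\item[\emph{(iii)}] $T$ has a model in which no model of $V$ can be interpreted.
\end{enumerate}
\end{definition}

We can now state our principal result. Inclusions between theories are inclusions between their sets of theorems.

\begin{metatheorem}\label{main}\
\begin{enumerate}
\item[\emph{(a)}] There is a recursively enumerable solid theory $T$, with $EA_1\subseteq T\subseteq ZF_{\mathrm{fin}}$, that is $\Pi_2$-conservative over $EA_1$ and is bounded by $I\Sigma_2$.
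\item[\emph{(b)}] For each $n\geq0$ there is a recursively enumerable solid theory $T$, with $I\Sigma_n+\exp\subseteq T\subseteq PA$, that is $\Pi_{n+3}$-conservative over $I\Sigma_n+\exp$ and is bounded by $I\Sigma_{\max(2,n+1)}$.
\item[\emph{(c)}] Let $U$ be $Z_2$, $ZF$ or $ZFC$, and assume it consistent. Every finite subtheory of $U$ is included in a recursively enumerable solid subtheory of $U$ that is bounded by finitely many arithmetical theorems of $U$.
\end{enumerate}
\end{metatheorem}

We shall treat the three parts together. Recall that a theory is \emph{sequential} if some formula defines in it a membership relation, on the whole universe, for which there is an empty set and $x\cup\{y\}$ always exists.

\begin{definition}
A \emph{base theory} is a primitive recursively axiomatised sequential theory $B$, in a finite language, together with a one-dimensional parameter-free interpretation $\Num$ of $I\Delta_0+\exp$ in $B$. A \emph{cut} of a model $M$ of $B$ is a non-empty initial segment of $\Num(M)$ that is closed under successor. It need not be proper.
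\end{definition}

For arithmetical theories $\Num$ is the identity. For $EA_1$ it is cardinal arithmetic \cite[Section 6]{mp}, and for fragments of $Z_2$ and $ZF$ it is $\omega$. Note that cuts are therefore not the natural number systems of \cite{mp}, though the lengths of the numbers of any such system form a cut.

Without induction, Dedekind's recursion still yields a partial isomorphism. This is a theorem of Pudl\'ak \cite{pp}.

\begin{lemma}[Pudl\'ak]\label{pudlak}
Let $B$ be a base theory. From a translation $\tau$ of its language into itself we can effectively find a formula $F_\tau$ with the following property. Whenever $M\models B$ and $\tau$, with some parameters, interprets a model $N$ of $B$ in $M$, the formula $F_\tau$, with those parameters, defines a bijection from a cut of $M$ onto a cut of $N$ that preserves the order and the graphs of addition and multiplication.
\end{lemma}

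\section{Hulls}\label{hulls}

We need to be able to pass from a model to a submodel whose elements are all named by very small numbers.

\begin{definition}\label{hulldef}
Let $B$ be a base theory, $B^+$ a consistent primitive recursively axiomatised extension of $B$ in the same language, and $\Gamma$ a class of formulas in one free variable that contains $x=x$. We say that \emph{$B^+$ has $\Gamma$-hulls in $B$} if there is a formula $D(e,x,y)$ with the following property.

Let $W\models B^+$ and $a\in W$. Let $R$ be a cut of $W$ that satisfies $I\Sigma_1$ and is included in every definable cut of $W$. Then for each $e\in R$ at most one $u$ satisfies $D(e,a,u)$, and the substructure
\[
K=\{u\in W: W\models D(e,a,u)\mbox{ for some }e\in R\}
\]
satisfies these conditions:
\begin{enumerate}
\item[\emph{(i)}] $K\models B$, $a\in K$, and $R$, with its order and operations, is a cut of $K$.
\item[\emph{(ii)}] For $e\in R$ and $u\in K$, $D(e,a,u)$ holds in $K$ if, and only if, it holds in $W$.
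\item[\emph{(iii)}] Every formula of $\Gamma$ that is true of $a$ in $W$ is true of $a$ in $K$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{hullarith}
$I\Sigma_n+\exp$ has $\Pi_{n+2}$-hulls in itself. Moreover $K$ is a $\Sigma_{n+1}$-elementary substructure of $W$.
\end{proposition}

\pf This is the construction of Paris and Kirby \cite{pk}. Let $D(\langle f,r\rangle,a,u)$ say that $u$ is the first component of the least $z$ such that the $\Pi_n$ formula with code $f$ is true of $(r,a,z)$. In $I\Sigma_n+\exp$ this can be written as a $\Sigma_{n+1}$ formula, and the least $z$ exists whenever any $z$ does.

Clearly $K$ contains $a$ and $R$. Suppose a $\Sigma_{n+1}$ formula with parameters in $K$ has a witness in $W$. Replace the parameters by their $D$-definitions and contract the indices into one member of $R$. We obtain a $\Sigma_{n+1}$ formula in $a$ and one member of $R$, so there is a witness in $K$. Thus $K$ is $\Sigma_{n+1}$-elementary, which gives (ii). It follows that $\Pi_{n+2}$ formulas pass down to $K$, and the axioms of $I\Sigma_n+\exp$ are among these. \qed

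\begin{proposition}\label{hullea}
$EA_1$ has $\Pi_1$-hulls in itself.
\end{proposition}

\pf We first observe that some term of $EA_0$ selects a member from each non-empty set. Every transitive set $t$ has exactly one linear ordering $L$ that agrees on $t$ with the lexicographic ordering $\Lex(L)$ of $\P(t)$ \cite[Section 13]{mp}. For suppose a proper transitive subset $t'$ has exactly one such ordering $L'$. By Foundation there is $z\in t-t'$ with $z\subseteq t'$, and the restriction of $\Lex(L')$ is the unique such ordering of $t'\cup\{z\}$. So a largest transitive subset with the property is $t$ itself. Now select from $x$ its first member in the ordering of $\TC(x)$.

Consider the natural number system generated from $\TC(\{a\})$ by the power set operation, and let $L_r$ be its number of length $r$. The $r$ for which $L_r$ exists form a definable cut, so they include $R$. Let
\[
K=\{s(a,L_r): s\mbox{ a term in two variables},\ r\in R\}.
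\]
Since $L_r$ and $L_{r'}$ can be recovered from $L_{\langle r,r'\rangle}$ by terms, $K$ is closed under all terms. By our first observation, if $x,y\in K$ and $x\not\subseteq y$, then $K$ contains a member of $x-y$. Hence $K\models EA_1$, and $EA_0$ formulas are absolute between $K$ and $W$. This gives (i) and (iii).

It remains to find $D$. By the Global Function Bounding Lemma \cite[Section 9]{mp}, for each term $s$ there is a $\mathbf{k}$ such that every set arising in the evaluation of $s(x,y)$ lies in $\P^{\mathbf{k}}(\TC(\{x,y\}))$. So the $\in$-definition of $s(x,y)$ gives the correct value in any transitive set that includes this one. Let $D(e,a,u)$ say:
\begin{quote}
$e=\langle f,r,i\rangle$, the number $L_e$ exists, and $u$ is the only member of $\Last(L_i)$ such that the formula with code $f$ is true of $(a,L_r,u)$ in the structure $(\Last(L_i),\in)$.
\end{quote}
Every member of $K$ has such a description with $e\in R$, since we may take $i$ to exceed $r$ by a large enough standard number. Satisfaction in a set is an $EA_0$ relation, for it is witnessed by a truth table lying in a set that can be specified in advance. Thus, given $L_e$, the rest of $D$ is an $EA_0$ formula, and the $u$ it describes is the value of a term at $(a,L_e)$. So only members of $K$ are described. Since $L_e\in K$, (ii) follows. \qed

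\begin{proposition}\label{hullzf}
Let $U$ be as in Metatheorem \ref{main}\emph{(c)}, and let $B$ be a finite subtheory of $U$ that is a base theory. Then some finite subtheory $B^+$ of $U+V{=}L$ has $\{x=x\}$-hulls in $B$.
\end{proposition}

\pf Use the L\'evy hierarchy or, for $Z_2$, the analytical hierarchy. Choose $r\geq2$ so that all subformulas of the axioms of $B$ and of the formulas of $\Num$ are $\Sigma_r$, together with their negations. In $U+V{=}L$ the universal $\Sigma_r$ relation has a $\Sigma_r$ uniformisation, obtained by taking first witnesses in the constructible ordering (see \cite[Section VII.6]{ss} for $Z_2$). Let $D(\langle f,e\rangle,a,u)$ be a prenex $\Sigma_r$ formula saying that $u$ is the object so chosen for the formula $f$ at $(e,a)$.

We need $K$ to be elementary in $W$ only for the finitely many subformulas of $B$, $\Num$ and $D$. By the Tarski--Vaught test this requires witnesses for finitely many $\Sigma_r$ formulas $\exists y\,\psi(y,\vec x)$. For each of these there is a standard $f$ for which $U+V{=}L$ proves: if $D(e_i,a,x_i)$ for each $i$ and $\exists y\,\psi(y,\vec x)$, then $D(\langle f,\langle\vec e\,\rangle\rangle,a,y)$ describes such a $y$. Let $B^+$ consist of $B$, these theorems, and the theorems that $D$ is single-valued and describes $a$ and $e$ by indices of the form $\langle f,e\rangle$ with $f$ fixed. \qed

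\section{Building a model over a cut}\label{over}

Fix $B$, $B^+$ and $\Gamma$ as in Definition \ref{hulldef}. We are going to build models inside a given model $R$ of $I\Sigma_1$. It is essential that the result should depend on $R$ alone, with no parameters. Yet we also want some freedom to choose which sentences it satisfies. We reconcile these demands by letting $R$ make the choice, using a flexible formula of the kind introduced by Kripke \cite{sk}.

\begin{lemma}[Selection Lemma]\label{select}
There is a $\Sigma_2$ formula $\Sel(y)$ such that
\begin{enumerate}
\item[\emph{(i)}] $I\Sigma_1$ proves that at most one number satisfies $\Sel$; and
\item[\emph{(ii)}] $I\Sigma_2$ proves that, for every $g$ and every true $\Pi_1$ sentence $\pi$, the theory $I\Sigma_1+\pi+\Sel(\overline g)$ is consistent.
\end{enumerate}
\end{lemma}

\pf Call $\langle g,\pi,p\rangle$ \emph{bad} if $\pi$ is a true $\Pi_1$ sentence and $p$ is a proof of $\neg\Sel(\overline g)$ from $I\Sigma_1+\pi$. By the diagonal lemma, let $\Sel(y)$ say that there is a bad triple and the least one begins with $y$. By $\Sigma_1$ collection this can be written in $\Sigma_2$ form, and (i) is immediate.

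For (ii), argue in $I\Sigma_2$, which proves that every $\Sigma_1$ theorem of $I\Sigma_1$ is true \cite[Section I.4]{hp}. Suppose that $\langle g,\pi,p\rangle$ is the least bad triple. Then $\Sel(\overline g)$ is true, and so it follows from a true $\Pi_1$ sentence $\pi'$. Hence $I\Sigma_1$ proves the false $\Sigma_1$ sentence $\neg(\pi\ \&\ \pi')$. So there is no bad triple. \qed

\begin{definition}
Let $B'$ be $B^+$ or $I\Sigma_1$. A model $R$ of $I\Sigma_1$ is \emph{ready for $B'$} if, in $R$, some number satisfies $\Sel$ and codes a formula $\gamma(x)$ for which $B'+\exists x\,\gamma$ is consistent. We then say that $R$ \emph{selects} $\gamma$.
\end{definition}

A relation on $R$ is \emph{piecewise coded} if its restriction to each bounded interval is coded in $R$. Such relations satisfy induction. We need the following form of the arithmetised completeness theorem.

\begin{lemma}\label{henkin}
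Suppose $B'$ proves that $\theta(y)$ holds of $0$ and is preserved by successor. There is a parameter-free interpretation that gives, in every $R$ ready for $B'$, a model $W$ of $B'$ with distinguished elements $a$ and $c$, such that
\begin{enumerate}
\item[\emph{(i)}] a map definable in $R$ identifies $R$ with a cut of $W$, and $c$ is a number above $R$ satisfying $\theta$;
\item[\emph{(ii)}] for each formula $\varphi$, the relation $W\models\varphi(\vec e,a,c)$ between members $\vec e$ of $R$ is $\Delta_2$ in $R$;
\item[\emph{(iii)}] every relation definable in $W$ has a piecewise coded restriction to $R$, so that $R$ is included in every definable cut of $W$; and
\item[\emph{(iv)}] if $R$ selects a standard formula $\gamma$, then $W\models\gamma(a)$.
\end{enumerate}
\end{lemma}

\pf Work in $R$, and let $\gamma$ be the selected formula. The theory
\[
B'+\gamma(a)+\theta(c)+\{\overline j<c:j\in R\}
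\]
is consistent, because $B'$ proves $\theta(\overline j)$ for each $j$. Add Henkin constants and axioms, and list the sentences of the extended language. By the least number principle for $\Pi_1$ formulas, for each $i$ there is a lexicographically least consistent way of deciding the first $i$ sentences. These decisions extend one another. Their union $X$ is a complete Henkin theory that is $\Delta_2$ and piecewise coded.

Let $W$ be the term model of $X$. By external induction on formulas, a standard formula holds of given constants in $W$ just in case the corresponding sentence is in $X$. This gives (ii), (iii) and (iv). Finally, $I\Sigma_1$ verifies that $B'$ proves the true equations and inequalities between numerals, and the sentences $\forall x\leq\overline j\,\bigvee_{i\leq j}x=\overline i$. So the numerals form a cut of $W$ isomorphic to $R$. \qed

The model $W$ cannot define $R$. Its hull can, and it can then describe how it was itself built.

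\begin{definition}\label{constr}
A \emph{construction} $\cO$ consists of a class of models of $I\Sigma_1$, called its \emph{domain}, a one-dimensional parameter-free interpretation $R\mapsto\cO(R)$, and formulas $\delta$ and $\eta$, such that for every $R$ in the domain
\begin{enumerate}
\item[\emph{(i)}] a fixed formula of $R$ identifies $R$ with a cut of $\cO(R)$; and
\item[\emph{(ii)}] with suitable parameters, $\delta$ defines this cut in $\cO(R)$, and $\eta$ defines in $\cO(R)$ the map that takes each representative $e\in R$ to the element it represents.
\end{enumerate}
\end{definition}

Constructions can be composed. The domain of $\cO\circ\cO'$ consists of those $R$ in the domain of $\cO'$ for which $\cO'(R)$ is in the domain of $\cO$. Its formulas are found effectively, by relativising $\delta'$ and $\eta'$ to $\delta$ and composing the two maps.

\begin{lemma}\label{hconstr}
There is a construction $\cH$, defined on the models ready for $B^+$, whose values are models of $B$. If $R$ selects a standard $\gamma\in\Gamma$, then $\cH(R)\models\exists x\,\gamma$.
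\end{lemma}

\pf Take $W$ and $a$ from Lemma \ref{henkin}, with $\theta$ trivial, and let $\cH(R)$ be the hull $K$. Let $e\in R$ represent the $u$, if there is one, that satisfies $D(e,a,u)$. By Definition \ref{hulldef}(ii), $D$ serves as $\eta$.

Let $\delta(j)$ say that some object is not described by any $e<j$. In $K$ this is false for $j$ above $R$. Suppose $j\in R$. The relation `$e$ describes the number $i$', for $e<j$ and $i\leq j$, is coded in $R$, and is single-valued. By the pigeonhole principle in $R$ it omits some $i$. So $\delta(j)$ holds. \qed

Let $\cJ$ be the construction given by this lemma when both $B$ and $B^+$ are $I\Sigma_1$, with the hulls of Proposition \ref{hullarith}. Iterating it pushes $R$ below every cut of a given complexity.

\begin{lemma}[Shortening Lemma]\label{short}
Let $s\geq2$, and let $R$ be in the domain of the $s$-fold composite $\cJ^s$. Then $R$ is properly included in every $\Sigma_s$-definable cut of $\cJ^s(R)$.
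\end{lemma}

\pf Consider a single step $K=\cJ(R')$. We make three observations.
\begin{enumerate}
\item[(1)] For $t\geq2$, a $\Sigma_{t+1}$-definable subset of $K$ meets $R'$ in a set that is $\Sigma_t$-definable in $R'$. For its definition consists of $t-1$ blocks of quantifiers followed by a $\Sigma_2$ or $\Pi_2$ formula. As $K$ is $\Sigma_2$-elementary in $W$, this last formula becomes $\Delta_2$ in $R'$, by Lemma \ref{henkin}(ii). So do the set of representatives and the identification of $R'$ with a cut. Now write the matrix in whichever of its two forms merges with the last block.
\item[(2)] A $\Sigma_2$-definable cut of $K$ includes $R'$, by Lemma \ref{henkin}(iii).
\item[(3)] $R'\neq K$. Otherwise, by (1), every $\Pi_2$-definable subset of $R'$ would be $\Sigma_2$-definable, which the diagonal of a universal $\Sigma_2$ formula refutes.
\end{enumerate}
Apply (1) to the outermost $s-2$ steps, (2) to the next, and (3) to the last. \qed

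\section{Hiding the enumeration}\label{hide}

In every value of $\cJ$, a formula of low complexity maps a bounded set onto the universe. We need models in which no formula of a prescribed complexity does this, although a more complex formula does. The assertion that there is no such map is a form of the \emph{cardinality scheme} \cite{rk}. It follows from enough induction, but that is the assumption we are trying to avoid. We shall obtain it from indiscernibility instead.

\begin{theorem}[Hiding Theorem]\label{hiding}
For each $r$ we can effectively find a construction $\cC_r$, defined on the models ready for $I\Sigma_1$, such that for every such model $R$
\begin{enumerate}
\item[\emph{(i)}] $\cC_r(R)\models I\Sigma_1$;
\item[\emph{(ii)}] if $R$ selects a standard $\Pi_1$ formula $\gamma$, then $\cC_r(R)\models\exists x\,\gamma$; and
\item[\emph{(iii)}] no formula of quantifier depth at most $r$ defines in $\cC_r(R)$, with any parameters, a function from a bounded set onto the universe.
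\end{enumerate}
\end{theorem}

The idea is to generate the model from indiscernibles, in the manner of Ehrenfeucht and Mostowski \cite{em}. They will be arranged in rows, which are cofinal in the model, and each row will have the order type $\omega^{r+2}$ of $R$. A formula of high complexity can work out the position of a generator in its row, and so the model can enumerate itself. A formula of depth $r$ cannot tell position $\omega^{r+1}$ from position $\omega^{r+1}\cdot2$. The proof occupies the rest of this section.

\subsection{The generators}

Write $\{e\}(x)$ for the value of the partial recursive function with index $e$. Let $h(y)$ be the least $b$ such that every convergent computation $\{e\}(x)$ with $e,x\leq2^y$ has its code, and hence its output, below $b$. The totality of $h$ is a form of strong $\Sigma_1$ collection, and is equivalent to $I\Sigma_1$ over $I\Delta_0+\exp$ \cite[Section I.2]{hp}. The graph of $h$ is the conjunction of a $\Pi_1$ and a $\Sigma_1$ formula. An \emph{$h$-sequence} is a coded sequence in which each entry after the first is the value of $h$ at its predecessor.

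Let $\theta(y)$ say that every number begins an $h$-sequence of length $y+2$. Take $W$, $a$ and $c$ from Lemma \ref{henkin}, for $I\Sigma_1$ and this $\theta$. In $W$ put
\[
a_0=2^{\langle a,c\rangle},\qquad a_{j+1}=h(a_j)\quad(j\leq c),
\]
and let $z_j$ be the code of $(a_0,\ldots,a_j)$. As $c$ is nonstandard and $a_j\geq2^c$, any input consisting of $z_j$ and at most $2c^2$ numbers below $a_j$ has a code below $2^{a_j}$. So for $e\leq c$, a computation on such an input that converges does so below $a_{j+1}$.

By the finite Ramsey theorem \cite[Section II.1]{hp}, there is a primitive recursive function $\rho$, with $\rho(y)\geq y$, for which $I\Sigma_1$ proves the following. If the subsets of size at most $y$ of a set of size $\rho(y)$ are given $2^{2^y}$ colours, there is a subset of size $y$ on which colour depends only on size.

In $W$ we define sets $Y_{l,j}$, for $l\leq j\leq c$, by recursion on $j$. Let $Y_{l,l}$ be the interval $[a_l,a_{l+1})$. It has at least $\rho^{(c)}(a_l)$ elements, since $h(a_l)$ exceeds the value of every standard primitive recursive function at $a_l$. At stage $j$ we choose, for each $l<j$, a set $Y_{l,j}\subseteq Y_{l,j-1}$ of size $\rho^{(c-j)}(a_l)$, so that the following holds.
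\begin{quote}
$(\ast)_{l,j}$\quad Let $e<j$, and let $v$ be a list of at most $(l+1)j$ numbers below $a_l$. For $l\leq i<j$, let $u_i$ be an increasing list of at most $j$ members of $Y_{i,j}$. Then whether
\[
\{e\}(z_j,\ v^\frown u_l^\frown\cdots^\frown u_{j-1})
\]
converges depends on the lists $u_i$ only through their lengths.
\end{quote}
We make these choices for $l=j-1,\ldots,0$ in turn. Colour a list $u_l$ from $Y_{l,j-1}$ by the set of all $(e,v,n_{l+1},\ldots,n_{j-1})$ for which the computation converges when each later $u_i$ consists of the first $n_i$ members of $Y_{i,j}$. There are at most
\[
j\cdot(a_l+1)^{j^2}\cdot(j+1)^j\leq2^{a_l}
\]
such tuples. So there is a homogeneous subset of the required size, and we let $Y_{l,j}$ be the one with least code. To verify $(\ast)_{l,j}$, note that $v^\frown u_l$ is a list of at most $(l+2)j$ numbers below $a_{l+1}$. So if there are later lists, $(\ast)_{l+1,j}$ allows us to replace them by initial segments of their sets. Homogeneity then deals with $u_l$.

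All the questions of convergence asked up to stage $j$ are settled below $a_{j+1}$. Thus $Y_{l,j}$ is a primitive recursive function of $l$ and $z_{j+1}$, and the recursion is legitimate in $I\Sigma_1$.

Put $m=r+2$. By an \emph{ordinal} we shall mean an ordinal up to $\omega^m$ in the sense of $R$, written in Cantor normal form. For $l\in R$ and $\alpha=\omega^{m-1}n_{m-1}+\cdots+\omega n_1+n_0$, let $x_{l,\alpha}$ be the member of $Y_{l,c}$ that has exactly $\sum_i n_ic^i$ predecessors there. This exists because $c^m\leq a_0$. As $c$ is above $R$, it increases with $\alpha$. We call $x_{l,\alpha}$ a \emph{generator of row $l$}, and $(l,\alpha)$ its \emph{name}.

Let $s$ range over sets of names coded in $R$, and let $x_s$ be the increasing list of the corresponding generators, which is coded in $W$. We define
\[
\cC_r(R)=K=\{\,\{e\}(z_j,x_s): e,j,s\in R\mbox{ and the computation converges in }W\,\}.
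\]
Taking the triples $\langle e,j,s\rangle$ as representatives, we obtain a parameter-free interpretation of $K$ in $R$.

By composing programs, any finitely many members of $K$ can be written with the same $j$ and $s$, and these may be enlarged at will. So $K$ is closed under the standard partial recursive functions of $W$, and is therefore $\Sigma_1$-elementary in $W$. It contains $a$, each $a_j$ with $j\in R$, and all of $R$. This gives clause (ii) of the theorem. By our remark on the size of inputs, these $a_j$ are cofinal in $K$. Hence $K$ satisfies $I\Delta_0+\exp$ and the totality of $h$. This gives clause (i).

\subsection{The enumeration is definable}

\begin{lemma}
$\cC_r$ is a construction.
\end{lemma}

\pf We use $a_0$ as parameter. The graph of $h$, and convergent computations, are absolute between $K$ and $W$.

First, $R$ is the set of $j$ for which $K$ contains an $h$-sequence of length $j+1$ beginning with $a_0$. For if $j\in R$, then $z_j$ is such a sequence, while if $j$ is above $R$, such a sequence would bound a cofinal subset of $K$. So $K$ defines $R$, and also the maps $j\mapsto z_j$ and $(l,j)\mapsto Y_{l,j}$ on $R$.

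Next, we claim that the generators of row $l$ are precisely those $u\in K$ that belong to $Y_{l,j}$ for every $j>l$ in $R$. Every generator of that row does so. Conversely, let $u=\{e\}(z_{j_0},x_s)$ do so, and suppose $u$ does not occur in $x_s$. Insert it into that list, say at the $p$th place. Let $e'\in R$ be a program that, given $z_j$ with $j\geq j_0$ and a list, removes the $p$th entry, applies $e$ to $z_{j_0}$ and the remainder, and halts just in case the result is the entry removed. Take $j\in R$ large. Then $e'$ halts on our list, and so, by $(\ast)_{0,j}$, on every increasing list that takes the same number of entries from each $Y_{i,j}$. But two such lists differ at the $p$th place and nowhere else, and $e'$ cannot halt on both. This proves the claim. So $K$ defines the rows, uniformly in $l$.

Now we recover the names. Let $X_0$ be a row, and for $i<m$ let $X_{i+1}$ be the set of members of $X_i$ with no immediate predecessor in $X_i$. Thus $X_i$ consists of the generators whose ordinals are multiples of $\omega^i$. Given a generator $x\in X_0$, let $x^{(i)}$ be the greatest member of $X_i$ that does not exceed $x$. The coefficient $n_i$ in the name of $x$ is the size of the set
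\[
\{y\in X_i:x^{(i+1)}<y\leq x^{(i)}\}.
\]
This set is listed by some $x_s$, so its code lies in $K$, and $K$ can count it. As $m$ is standard, one formula now defines in $K$ the map from names to generators. It follows that $K$ defines $s\mapsto x_s$, and hence $\langle e,j,s\rangle\mapsto\{e\}(z_j,x_s)$. \qed

\subsection{The enumeration is hidden}

Say that $s$ and $s'$ have the \emph{same shape} if they contain equally many names in each row.

\begin{lemma}\label{indisc}
Let $s$ and $s'$ have the same shape, and let $e,j_0\in R$.
\begin{enumerate}
\item[\emph{(i)}] $\{e\}(z_{j_0},x_s)$ converges if, and only if, $\{e\}(z_{j_0},x_{s'})$ converges.
\item[\emph{(ii)}] If $s$ and $s'$ agree in the rows below $l$, and the first value is less than $a_l$, then the two values are equal.
\end{enumerate}
\end{lemma}

\pf Since $z_{j_0}$ can be read off from $z_j$, (i) follows from $(\ast)_{0,j}$ for large $j\in R$. For (ii), let $v$ consist of the first value followed by the entries of $x_s$ in the rows below $l$. Apply $(\ast)_{l,j}$, for large $j\in R$, to a program that halts just in case the first entry of its list is the result of applying $e$ to $z_{j_0}$ and the other entries. \qed

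We also need the familiar back-and-forth analysis of ordinals (compare \cite{ak}). Write $\alpha\bmod\omega^i$ for the part of the normal form of $\alpha$ with exponents less than $i$. Write $\alpha\approx_i\beta$ if either $\alpha=\beta$, or both are at least $\omega^i$ and $\alpha\bmod\omega^i=\beta\bmod\omega^i$.

\begin{lemma}[Splitting Lemma]\label{split}
In $R$, suppose that $\alpha\approx_{i+1}\beta$ and $\alpha=\alpha_0+\cdots+\alpha_q$. Then $\beta=\beta_0+\cdots+\beta_q$ for some $\beta_p\approx_i\alpha_p$.
\end{lemma}

\pf If $\alpha=\beta$, use the same summands. Otherwise let $t$ be the last index with $\alpha_t\geq\omega^{i+1}$, and write $\beta=\omega^{i+1}\beta'+(\beta\bmod\omega^{i+1})$. Put
\[
\beta_p=\left\{
\begin{array}{ll}
\alpha_p & \mbox{if }\alpha_p<\omega^{i+1},\\
\omega^i+(\alpha_p\bmod\omega^i) & \mbox{if }\alpha_p\geq\omega^{i+1}\mbox{ and }p<t,\\
\omega^{i+1}\beta'+(\alpha_t\bmod\omega^{i+1}) & \mbox{if }p=t.
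\end{array}\right.
\]
Then $\beta_p\approx_i\alpha_p$ for each $p$. The summands before $\beta_t$ are less than $\omega^{i+1}$, so $\beta_t$ absorbs them. The sum is therefore $\omega^{i+1}\beta'+(\alpha\bmod\omega^{i+1})=\beta$. This is a primitive recursive calculation on normal forms, so it can be carried out in $I\Sigma_1$. \qed

The ordinals $\xi_1<\cdots<\xi_q$ that $s$ uses in a given row divide $\omega^m$ into the intervals $[0,\xi_1),[\xi_1,\xi_2),\ldots,[\xi_q,\omega^m)$. Write $s\equiv_i s'$ if $s$ and $s'$ have the same shape and, in every row, the order types of corresponding intervals are related by $\approx_i$. Since $\approx_i$ relates $0$ only to $0$, the Splitting Lemma has the following consequence.
\begin{quote}
$(\dagger)$\quad If $s\equiv_{i+1}s'$ and $s\subseteq t$, there is $t'\supseteq s'$ with $t\equiv_i t'$, in which $s'$ occupies the places that $s$ occupies in $t$. In any row where $s$ and $s'$ agree, $t$ and $t'$ agree.
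\end{quote}

\begin{lemma}\label{bf}
Let $s\equiv_i s'$, where $i\leq r$. Let $\vec u$ be members of $K$ computed from $x_s$, and let $\vec u\,'$ be computed in the same way from $x_{s'}$. Then $\vec u$ and $\vec u\,'$ satisfy the same formulas of quantifier depth at most $i$ in $K$.
\end{lemma}

\pf We use external induction on $i$. The $\vec u\,'$ exist by Lemma \ref{indisc}(i), and that lemma also deals with atomic formulas, since a program can test them. Suppose $\exists y\,\varphi(y,\vec u)$ holds in $K$, where $\varphi$ has depth less than $i$. Its witness is computed from $x_t$ for some $t\supseteq s$. Take $t'\equiv_{i-1}t$ by $(\dagger)$. By the induction hypothesis, the element computed in the same way from $x_{t'}$ is a witness for $\vec u\,'$. The converse is symmetrical. \qed

Notice that this argument uses no induction in $R$ on the formulas concerned. That is why $I\Sigma_1$ suffices for every $r$.\medskip

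\noindent\emph{Proof of Theorem \ref{hiding}}(iii): Suppose $\varphi(v,u,\vec p\,)$ has depth at most $r$ and defines a function $v\mapsto u$ from a bounded set onto $K$. Choose $l\in R$ so that the bounded set lies below $a_l$, and so that $\vec p$ is computed from some $x_{s_0}$ with all its rows below $l$. Let $s$ and $s'$ result from $s_0$ by adding the names $(l,\omega^{r+1})$ and $(l,\omega^{r+1}\cdot2)$ respectively. Let $x$ and $x'$ be the two generators so named. Then $s\equiv_{r+1}s'$.

Choose $v<a_l$ with $\varphi(v,x,\vec p\,)$, and choose $t\supseteq s$ so that $v$ is computed from $x_t$. By $(\dagger)$ we obtain $t'\equiv_r t$, agreeing with $t$ outside row $l$. In passing from $t$ to $t'$, the parameters $\vec p$ are unchanged and $x$ becomes $x'$. By Lemma \ref{indisc}(ii), $v$ is unchanged. So Lemma \ref{bf} gives $\varphi(v,x',\vec p\,)$. Since $x\neq x'$, this is a contradiction. \qed

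\section{The axioms}\label{axioms}

Our $k$th axiom will say that the universe is built, in a specified way, over a cut that lies below the first $k$ definable cuts, and that none of the first $k$ interpreted models is built in that way over a shorter cut.

List the formulas of $B$ as $\varphi_0,\varphi_1,\ldots$, regarding all their free variables but one as parameters. List the translations of the language of $B$ into itself as $\tau_0,\tau_1,\ldots$. We define constructions $\cO_k$ and $\cI_k$ by recursion, beginning with $\cO_0=\cH$. Suppose that $\cO_k$ is given.\medskip

\noindent\textbf{Step 1.} By translating $\varphi_0,\ldots,\varphi_k$, find $s\geq2$ such that any set they define in $\cO_k(R)$ meets $R$ in a set that is $\Sigma_s$-definable in $R$. Put
\[
\cI_k=\cO_k\circ\cJ^s,
\]
and let $\delta_k$ and $\eta_k$ be the formulas of this construction.\medskip

\noindent\textbf{Step 2.} For each $i\leq k$, let $\psi_{k,i}(v,u)$ be the formula that says:
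\begin{quote}
in the structure interpreted by $\tau_i$, the map $\eta_k$ takes $F_{\tau_i}(v)$ to an object that represents the number $F_{\tau_i}(u)$.
\end{quote}
Its parameters are those of $\tau_i$, together with representatives for those of $\eta_k$. By translating these formulas, find $r$ such that the restriction to $R$ of any relation they define in $\cI_k(R)$ is definable in $R$ with quantifier depth at most $r$. Put
\[
\cO_{k+1}=\cI_k\circ\cC_r.
\]

There is no circularity here, since the formulas $\psi_{k,i}$ do not depend on $r$.

\begin{definition}\label{ak}
$A_k$ is the sentence saying that there are parameters for $\delta_k$ and $\eta_k$ with which
\begin{enumerate}
\item[\emph{(1)}] $\delta_k$ defines a cut closed under addition and multiplication;
\item[\emph{(2)}] $\eta_k$ induces an isomorphism onto the universe from the structure that the interpretation $\cI_k$ defines in $\delta_k$;
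\item[\emph{(3)}] $\delta_k$ is properly included in every cut defined, with any parameters, by one of $\varphi_0,\ldots,\varphi_k$; and
\item[\emph{(4)}] for no $i\leq k$, no $b\in\delta_k$ and no parameters is the relation $\psi_{k,i}(v,u)$, restricted to $v<b$ and $u\in\delta_k$, a partial function onto $\delta_k$.
\end{enumerate}
$T_\infty$ is the theory $B+\{A_k:k\geq0\}$.
\end{definition}

Every step of the recursion is effective, so $T_\infty$ is recursively enumerable. By (3), no model of $T_\infty$ has a shortest definable cut.

\begin{lemma}\label{finite}
If $R$ is in the domain of $\cO_{k+1}$, then $\cO_{k+1}(R)\models B+A_0+\cdots+A_k$.
\end{lemma}

\pf The model is a value of $\cH$, and so satisfies $B$. It is also a value of $\cO_{i+1}$ for each $i\leq k$, so it is enough to verify $A_k$. Write it as $\cI_k(R')$, where $R'=\cC_r(R)$, and choose parameters as in Definition \ref{constr}. Then $\delta_k$ defines $R'$, and (1) and (2) hold.

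A cut defined by one of $\varphi_0,\ldots,\varphi_k$ meets $\cJ^s(R')$ in a $\Sigma_s$-definable cut of that model. So the Shortening Lemma gives (3). A failure of (4) would be a function from a bounded subset of $R'$ onto $R'$, defined in $R'$ with depth at most $r$. The Hiding Theorem excludes this. \qed

\section{Solidity}\label{solidity}

Dedekind uses induction to show that his isomorphism reaches every number. In its place we use (3), which shows that it reaches every member of $\delta_k$, and (2), which shows that this is far enough. Clause (4) ensures that the two models agree about where $\delta_k$ ends.

For a model $M$ of $T_\infty$, we write $\delta_k^M$ and $\eta_k^M$ for the cut and the map given by some choice of parameters witnessing $A_k$.

\begin{lemma}[Comparison Lemma]\label{compare}
Let $M$ and $N$ be models of $T_\infty$, with $N$ interpreted in $M$, and let $F$ be the map of Lemma \ref{pudlak}. For all sufficiently large $k$, and any choice of witnessing parameters, $F$ maps $\delta_k^M$ onto an initial segment of $\delta_k^N$.
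\end{lemma}

\pf Let the interpretation be $\tau_i$. Take $k\geq i$ so large that the domain of $F$ is defined by one of $\varphi_0,\ldots,\varphi_k$. By (3), $F$ is defined throughout $\delta_k^M$. The image of $\delta_k^M$ is an initial segment of $\Num(N)$, and so is $\delta_k^N$. Hence one includes the other.

Suppose that $F(b)\notin\delta_k^N$ for some $b\in\delta_k^M$. Then every member of $\delta_k^N$ is $F(v)$ for some $v<b$. By (2) in $N$, every element of $N$ is $\eta_k^N(F(v))$ for some such $v$. This holds in particular for the objects representing $F(u)$, for each $u\in\delta_k^M$. Thus $\psi_{k,i}$ defines a partial function from the numbers below $b$ onto $\delta_k^M$, contrary to (4) in $M$. \qed

\begin{theorem}\label{tsolid}
$T_\infty$ is solid.
\end{theorem}

\pf Let $M$, $N$, $M^*$, $\iota$ be a retraction, with $M$ and $N$ models of $T_\infty$. Lemma \ref{pudlak} gives a map $F$ from a cut of $M$ onto a cut of $N$, and a map $G$ from a cut of $N$ onto a cut of $M^*$. Both are definable in $M$. Let $E$ be the set of numbers $x$ of $M$ such that, for all $y\leq x$, $G(F(y))$ is defined and equal to $\iota(y)$. All three maps preserve zero and successor, so $E$ is a definable cut of $M$.

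Take $k$ so large that $E$ is defined by one of $\varphi_0,\ldots,\varphi_k$, and that the Comparison Lemma applies to both interpretations. Choose parameters witnessing $A_k$ in $M$ and in $N$. In $M^*$ use the images under $\iota$ of those chosen in $M$. Then
\[
F[\delta_k^M]\subseteq\delta_k^N\qquad\mbox{and}\qquad G[\delta_k^N]\subseteq\delta_k^{M^*}=\iota[\delta_k^M].
\]
By (3), $\delta_k^M\subseteq E$, so $G$ already maps $F[\delta_k^M]$ onto $\iota[\delta_k^M]$. As $G$ is injective, $F[\delta_k^M]=\delta_k^N$.

Thus $F$ is an isomorphism between the arithmetical structures $\delta_k^M$ and $\delta_k^N$. The interpretation $\cI_k$ has no parameters, so $F$ induces an isomorphism from $\cI_k(\delta_k^M)$ onto $\cI_k(\delta_k^N)$. By (2) in both models,
\[
\eta_k^M(e)\mapsto\eta_k^N(F(e))
\]
is an isomorphism from $M$ onto $N$. It is definable in $M$. \qed

The theory $T_\infty$ is false in the standard model, since it asserts that there are proper cuts. To obtain a true theory we follow \cite{gkl} in taking a disjunction.

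\begin{theorem}\label{disj}
Let $U\supseteq B$ be a recursively enumerable solid theory, in the language of $B$, that proves induction over $\Num$ for all formulas. Let $T$ consist of the disjunctions $\alpha\vee\beta$, where $\alpha$ is a theorem of $U$ and $\beta$ is a theorem of $T_\infty$. Then $T$ is recursively enumerable and solid, $B\subseteq T\subseteq U$, and $T\subseteq T_\infty$.
\end{theorem}

\pf The models of $T$ are the models of $U$ together with those of $T_\infty$. Both theories are solid, so it suffices to show that no retraction $M$, $N$, $M^*$, $\iota$ involves one model of each kind. Let $G$ be the $N$-definable map of Lemma \ref{pudlak}, from a cut $C$ of $N$ onto a cut of $M^*$.\medskip

\noindent\textbf{Case 1 ($M\models U$ and $N\models T_\infty$):} Let $C'$ be any definable cut of $N$. Then $\iota^{-1}[G[C\cap C']]$ is a definable cut of $M$, and by induction in $M$ it is the whole of $\Num(M)$. As $G$ is injective, $C\subseteq C'$. So $N$ has a shortest definable cut, which is impossible.\medskip

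\noindent\textbf{Case 2 ($M\models T_\infty$ and $N\models U$):} Let $C'$ be any definable cut of $M$. Then $\iota[C']$ is definable in $M^*$, and hence in $N$. Its preimage under $G$ is a definable cut of $N$, and by induction in $N$ it is the whole of $\Num(N)$. So $\iota^{-1}[G[C]]\subseteq C'$. Thus $M$ has a shortest definable cut, which is again impossible. \qed

\section{The strength of the axioms}\label{strength}

It remains to supply models to which our constructions can be applied, one after another, any finite number of times.

Given $\gamma\in\Gamma$, define formulas $\gamma_i(x)$ and theories $S_i$ as follows. Let $\gamma_0=\gamma$ and $S_0=B^++\exists x\,\gamma_0$. Let $\gamma_{i+1}(x)$ be the $\Pi_1$ formula of arithmetic
\[
\mbox{`$x$ witnesses $\Sel(\ulcorner\gamma_i\urcorner)$'}\ \ \&\ \ \Con(S_i),
\]
and let $S_{i+1}=I\Sigma_1+\exists x\,\gamma_{i+1}$.

\begin{lemma}\label{tower}\
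\begin{enumerate}
\item[\emph{(i)}] $I\Sigma_2\vdash\Con(S_0)\supset\forall i\,\Con(S_i)$.
\item[\emph{(ii)}] Every finite subtheory of $T_\infty+\exists x\,\gamma$ is interpretable in some $S_i$.
\end{enumerate}
\end{lemma}

\pf (i) Argue in $I\Sigma_2$, by induction on $i$. If $S_i$ is consistent, then $\Con(S_i)$ is a true $\Pi_1$ sentence. So $S_{i+1}$ is consistent, by the Selection Lemma.

(ii) A model of $S_{i+1}$ selects $\gamma_i$. If $i\geq1$ it is ready for $I\Sigma_1$, and $\cJ$ and each $\cC_r$ take it to a model of $S_i$, by Lemma \ref{hconstr} and the Hiding Theorem. If $i=0$ it is ready for $B^+$, and $\cH$ takes it to a model of $\exists x\,\gamma$. Now $\cO_{k+1}$ is a composite of some number $i$ of constructions, of which the outermost is $\cH$ and the others are of the form $\cJ$ or $\cC_r$. So every model of $S_i$ lies in its domain. By Lemma \ref{finite}, $\cO_{k+1}$ interprets $B+A_0+\cdots+A_k+\exists x\,\gamma$ in $S_i$. \qed

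\begin{theorem}\label{weak}
Let $T$ be a recursively enumerable theory included in $T_\infty$.
\begin{enumerate}
\item[\emph{(i)}] If $\gamma\in\Gamma$ and $T\vdash\forall x\,\neg\gamma$, then $B^+\vdash\forall x\,\neg\gamma$.
\item[\emph{(ii)}] $T$ is bounded by the theory $V=I\Sigma_2+\Con(B^+)$.
\end{enumerate}
\end{theorem}

\pf (i) If $B^++\exists x\,\gamma$ is consistent, then so is $T_\infty+\exists x\,\gamma$, by Lemma \ref{tower}.

(ii) Take $\gamma$ to be $x=x$. Enumerate the axioms of $T$, but release the first $j$ of them only on finding a proof, in some $S_i$, that some translation interprets them. By Lemma \ref{tower}(ii) every axiom is eventually released. By Lemma \ref{tower}(i), $V$ proves that the theory so enumerated is consistent. Hence $V$ interprets $T$, by the arithmetised completeness theorem \cite{sf}, \cite[Section I.4]{hp}.

Finally, $V$ is consistent and finitely axiomatisable. Suppose every model of $T$ interpreted a model of $V$. By compactness, some finite part $T'$ of $T$ would prove that one of finitely many translations, with some parameters, interprets $V$. Then $V$ would prove $\Con(T')\supset\Con(V)$, and so it would prove $\Con(V)$. This contradicts G\"odel's second incompleteness theorem. \qed

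\noindent\emph{Proof of Metatheorem \ref{main}}: In each case take the theory $T$ of Theorem \ref{disj}, and apply Theorem \ref{weak}. Note that any extension of a theory that bounds $T$ also bounds $T$.

(a) Let $B=B^+=EA_1$ and $U=ZF_{\mathrm{fin}}$, and use Proposition \ref{hullea}. Since $\Gamma=\Pi_1$, we obtain $\Pi_2$-conservativity. By the Ackermann interpretation of $EA_1$ in $I\Delta_0+\exp$ \cite[Section 6]{mp}, $I\Sigma_2$ proves $\Con(EA_1)$.

(b) Let $B=B^+=I\Sigma_n+\exp$ and $U=PA$, and use Proposition \ref{hullarith}. Since $\Gamma=\Pi_{n+2}$, we obtain $\Pi_{n+3}$-conservativity. Moreover $I\Sigma_{n+1}$ proves $\Con(I\Sigma_n+\exp)$ \cite[Section I.4]{hp}.

(c) Enlarge the given finite subtheory to a finite base theory $B\subseteq U$, and use Proposition \ref{hullzf}. The theory $U$ proves the consistency of each of its finite subtheories, and one of these interprets $B^+$ by relativisation to $L$. So $U$ proves $\Con(B^+)$. \qed

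We can now return to natural number systems. The assertion that one system is no longer than another, that a system is closed under an arithmetical function, or that a system has a number of each cardinality, is a $\Pi_2$ sentence of $EA_1$ \cite[Section 8]{mp}. So Metatheorem \ref{main}(a), together with the results of \cite[Section 10]{mp}, gives the following.

\begin{corollary}
There is a recursively enumerable solid theory of finite sets, true of the hereditarily finite sets and interpretable in $I\Sigma_2$, in which natural number systems have exactly the provable length relations and closure properties that they have in $EA_1$. In particular, in this theory the von Neumann system $\VN$ and the Zermelo system $\Z$ are incommensurable, and no natural number system provably measures every set.
\end{corollary}

Our proof uses $I\Sigma_1$ in each cut to complete a theory, and the $\Sigma_1$-soundness of $I\Sigma_1$ to see that the process can be repeated. We do not know whether $EA_1$ has a consistent solid extension that is interpretable in primitive recursive arithmetic, or in $EA_1$ itself.

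\end{document}
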